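\documentclass[11pt]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Palais-Smale sequences for Schr\"odinger-Poisson systems]{Boundedness of Palais-Smale sequences for a class of nonlinear Schr\"odinger-Poisson systems}
\author{Claude}
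\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal equation
\[
-\Delta u+u+\Big(\frac1{4\pi|x|}\star\rho u^2\Big)\rho(x)u=|u|^{q-1}u,\qquad x\in\R^3,
\]
with $q\in(2,3)$. For these exponents the boundedness of Palais-Smale sequences has been an open question, even when $\rho$ is constant. We prove it at every level and without symmetry assumptions: in the whole range $q\in(2,3)$ for the functional associated with positive solutions, and for $q\in(2,7/3)$ for the even functional. The Pohozaev identity can fail at leading order along almost critical sequences. We find the sharp inequality that replaces it, which is saturated by long thin rings. For $q\ne7/3$ the boundedness extends to nonconstant weights with no sign condition on $(x,\nabla\rho)$, and yields groundstates. The proof is a multiscale analysis of the stress tensor by means of martingales.
\end{abstract}
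\maketitle

\section{Introduction}

\noindent We study the compactness properties of the equation
\begin{equation}\label{E}\tag{$\mathcal E$}
-\Delta u+u+\rho(x)\phi_u u=|u|^{q-1}u,\qquad \phi_u=\frac1{4\pi|x|}\star\rho u^2,\qquad x\in\R^3,
\end{equation}
in the range $q\in(2,3)$. The coupling constant is included in the weight $\rho$, on which we make one of two assumptions:
\begin{enumerate}[label=$\mathbf{(\rho_{\arabic*})}$]
\item\label{r1} $\rho$ is a positive constant;
\item\label{r2} $\rho\in C^1(\R^3)$, $0<\inf\rho\le\sup\rho<\infty$, and $(1+|x|)|\nabla\rho(x)|$ is bounded.
\end{enumerate}
The solutions to \eqref{E} are the critical points in $H^1(\R^3)$ of
\[
I(u)=\frac12\int(|\nabla u|^2+u^2)+\frac14\int\rho\phi_uu^2-\frac1{q+1}\int|u|^{q+1}.
\]
The positive solutions are the nontrivial critical points of the functional $I_+$, obtained by writing $u_+$ in place of $|u|$ in the last integral.

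For $q\ge3$, the argument of Ambrosetti and Rabinowitz \cite{AR} shows that Palais-Smale sequences are bounded. For $q<3$, the quartic Coulomb term enters that argument with the wrong sign, and the existence theory has been built on special sequences which satisfy the Pohozaev identity. Ruiz \cite{R1} and Azzollini and Pomponio \cite{AP} minimise on a manifold defined by the Nehari and Pohozaev identities. Ambrosetti and Ruiz \cite{ARu} use exact solutions of perturbed problems, provided by the monotonicity trick of Struwe \cite{S} and Jeanjean \cite{J}. For variable coefficients these methods need a sign condition on the radial derivative of the coefficient, see Zhao and Zhao \cite{ZZ}. For instance, Mercuri and Tyler \cite{MT} and Dutko, Mercuri and Tyler \cite{DMT} assume, for $q<3$, that
\begin{equation}\label{sign}
(x,\nabla\rho)\ge k\rho\quad\text{for some }k>-\frac{2(q-2)}{q-1}.
\end{equation}
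None of these methods gives information on an arbitrary Palais-Smale sequence. The question of whether such a sequence is bounded when $q\in(2,3)$ is recorded as open, even for constant $\rho$, in the introduction of \cite{DMT}.

The difficulty is that the norm of the test function $(x,\nabla u)$ is not controlled by that of $u$. We shall see that this is more than a technical point: in the absence of symmetry, the Pohozaev identity is false at leading order for almost critical functions.

\subsection{Main results}
Our main result is the following.

\begin{theorem}[\textbf{Boundedness of Palais-Smale sequences}]\label{T1}
Let $q\in(2,3)$. Assume either \ref{r1}, or \ref{r2} and $q\neq7/3$. A sequence $(u_n)\subset H^1(\R^3)$ is bounded in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $I_+(u_n)$ is bounded above and $I_+'(u_n)$ is bounded in $H^{-1}(\R^3)$;
\item $I(u_n)$ is bounded above, $I'(u_n)$ is bounded in $H^{-1}(\R^3)$, and
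\begin{equation}\label{H}
q<7/3\qquad\text{or}\qquad (u_n)_-\text{ is bounded in }L^6(\R^3).
\end{equation}
\end{enumerate}
\end{theorem}

Thus all Palais-Smale sequences of $I_+$ are bounded, and the global compactness theorem of \cite{MT} applies to all of them when $\rho$ has a limit at infinity. The conclusion fails for $q<2$. In that range, and for small constant $\rho$, there are positive solutions of both positive and negative energy \cite{R1}, and sums of many distant translates of them form unbounded Palais-Smale sequences.

For constant weights, Theorem \ref{T1} follows from a sharp inequality.

\begin{theorem}[\textbf{Sharp energy inequality under \ref{r1}}]\label{T2}
Let $q\in(2,3)$ and assume \ref{r1}. If $\|u_n\|_{H^1}\to\infty$, $I'(u_n)$ is bounded in $H^{-1}(\R^3)$ and \eqref{H} holds, then $\|u_n\|_{q+1}\to\infty$ and
\begin{equation}\label{sharp}
\liminf_{n\to\infty}\frac{I(u_n)}{\|u_n\|_{q+1}^{q+1}}\ge\frac{q-2}{2(q+1)}.
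\end{equation}
Equality holds for a sequence of nonnegative functions with $\|u_n\|_{H^1}\to\infty$ and $I'(u_n)\to0$.
\end{theorem}

The Nehari and Pohozaev identities would give \eqref{sharp} with the larger constant $\frac{2(q-2)}{3(q+1)}$. The last statement therefore shows that the Pohozaev identity cannot be recovered, even asymptotically.

As an application, we remove \eqref{sign} from the existence result of \cite{MT} for non-coercive weights, within the class \ref{r2}.

\begin{theorem}[\textbf{Groundstates under \ref{r2}}]\label{T3}
Let $q\in(2,3)$, $q\ne7/3$, and assume \ref{r2}. Suppose that $\rho(x)\to\rho_\infty$ as $|x|\to\infty$, $\rho\le\rho_\infty$ and $\rho\not\equiv\rho_\infty$. Then \eqref{E} has a positive solution whose energy is least among all positive solutions.
\end{theorem}

\begin{remark}
We do not settle the case of arbitrary sign-changing Palais-Smale sequences of $I$ with $7/3\le q<3$. Condition \eqref{H} is used only in Lemma \ref{reg}, to control sign-changing spikes. We also leave open the exponent $q=7/3$ for nonconstant $\rho$, and the vanishing and coercive weights of \cite{DMT}.
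\end{remark}

The idea of the proof is that an almost critical function satisfies the Pohozaev identity in two directions out of three, which depend on the point and on the scale. Its stress tensor is almost divergence free. After blow-up, a divergence-free matrix measure is invariant along the range of its polar, so that its rank is bounded by its dimension. This principle comes from geometric measure theory \cite{DR,ADHR,A}, and has martingale counterparts \cite{ASW}. Here the Coulomb potential forces the energy to be less than two-dimensional at some scale, and at that scale the averaged stress has two vanishing eigenvalues.

This is not yet enough, because the stress has an electrostatic part of the unfavourable sign. The key step, Lemma \ref{pos}, shows that this part is dominated by the kinetic one in the sense of matrices. To pass from scale to scale we observe a random point through Gaussian noise of decreasing variance, as in Eldan's stochastic localisation \cite{El}.

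\subsection{Outline}
Section \ref{S2} reduces the problem to approximate solutions with an error in $L^2$, and introduces the stress tensor. Section \ref{S3} contains the multiscale argument. The three theorems are proved in Section \ref{S4}, except for the example of equality in \eqref{sharp}, which is constructed in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Functional setting}
Throughout, $p=q+1\in(3,4)$ and $\rho$ satisfies \ref{r2}, which includes \ref{r1}. We omit the index of sequences. Positive constants $C,c$ do not depend on it, and $o(1)$ refers to the limit along the sequence. For $u\in H^1(\R^3)$ we set
\begin{gather*}
G(z)=\frac1{4\pi|z|},\qquad\kappa=\rho u^2,\qquad\phi=\phi_u=G\star\kappa,\qquad W=W_u=1+\rho\phi,\\
\mu=|\nabla u|^2+Wu^2+|u|^p,\qquad M=M(u)=\int\mu,\qquad \cL=\tfrac12|\nabla u|^2+\tfrac12Wu^2-\tfrac1p|u|^p.
\end{gather*}
We shall use the exponents
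\[
s=\frac{6-p}{2(p-2)}\in\Big(\frac12,\frac32\Big),\qquad\gamma=\frac{2(p-2)}{5p-12}\in\Big(\frac12,\frac23\Big),\qquad\alpha_q=\gamma(1-s)_+=\frac{(3q-7)_+}{5q-7}.
\]
Note that $\alpha_q<(1-\gamma)/2<1/4$. The quantity $(\int\rho\phi_uu^2)^{1/4}$ is a norm, see \cite{R2}. Hence, if $M\to\infty$, a perturbation of $u$ that is bounded in $H^1$ changes each term of $M$ and of $I$ by $o(M)$.

\begin{lemma}[\textbf{Bound on the potential}]\label{pot}
It holds that $\|\phi\|_\infty\le CM^\gamma$.
\end{lemma}
\begin{proof}
For every $r>0$,
\[
\phi(x)\le C\int_{B_r(x)}\frac{u^2(y)}{|x-y|}\,dy+C\int\frac{\kappa(y)}{r+|x-y|}\,dy\le CM^{2/p}r^{2-6/p}+CM^{1/2}r^{-1/2}.
\]
For the first integral we used H\"older's inequality and $p>3$. The second is bounded by a multiple of the mean of $\phi$ on $B_r(x)$, and $\|\phi\|_6^2\le C\|\nabla\phi\|_2^2\le CM$. Take $r=M^{(p-4)/(5p-12)}$.
\end{proof}

\subsection{Regularisation}
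We call a sequence $u\in H^2(\R^3)$ an \emph{$\alpha$-approximate solution} if $M\to\infty$ and
\begin{equation}\label{app}
-\Delta u+Wu=|u|^{p-2}u+g,\qquad\|g\|_2\le CM^{1/2-\alpha}.
\end{equation}

\begin{lemma}[\textbf{From $H^{-1}$ errors to $L^2$ errors}]\label{reg}
Let $u$ be a sequence in $H^1(\R^3)$ such that $M\to\infty$, $I'(u)$ is bounded in $H^{-1}$ and \eqref{H} holds. Then, for some $\alpha\in(\alpha_q,1/4)$, there is an $\alpha$-approximate solution $v$ with $u-v$ bounded in $H^1$.
\end{lemma}
\begin{proof}
Let $f(t)=|t|^{q-1}t$, $\Omega=M^\gamma$, $h=(-\Delta+\Omega)^{-1}I'(u)$ and $v=u-h$. Then $\|\nabla h\|_2^2+\Omega\|h\|_2^2\le C$ and
\begin{equation}\label{veq}
-\Delta v=f(u)-W_uu+\Omega h\in L^2.
\end{equation}
So $v\in H^2$, and $v$ solves the equation in \eqref{app} with
\[
g=(\Omega-W_u)h+\rho(\phi_v-\phi_u)v+f(u)-f(v).
\]
By Lemma \ref{pot}, the first term is $O(\Omega^{1/2})$ in $L^2$. So is the second, because $|\phi_u-\phi_v|^2\le\phi_{u+v}\phi_h\le C\Omega\phi_h$ by the Cauchy-Schwarz inequality, and $\int\rho v^2\phi_h=\int\rho h^2\phi_v\le C$. Since $2q<6$, we obtain
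\[
\|g\|_2\le C\Omega^{1/2}+C\big\||v|^{q-1}h\big\|_2.
\]
Interpolating between $\|v\|_p^p\le CM$ and $\|v\|_6^6\le CM^3$, the last norm is at most
\[
\|v\|_{3(q-1)}^{q-1}\|h\|_6\le CM^{(q-1)/(5-q)}.
\]
If $q<7/3$, this exponent is less than $1/2$ and $\alpha_q=0$, so the lemma follows.

Now suppose that $u_-$ is bounded in $L^6$. We claim that $\|v\|_\infty^{q-1}\le C\Omega$, which gives the lemma with $\alpha=(1-\gamma)/2$. Otherwise, along a subsequence, $t=\|v\|_\infty=|v(x_0)|$ satisfies $t^{q-1}/\Omega\to\infty$. Rescale all functions by $\tilde v(y)=t^{-1}v(x_0+t^{-(q-1)/2}y)$. This multiplies $L^6$ norms by $t^{(q-5)/4}$, so $\tilde h\to0$ and $\tilde u_-\to0$ in $L^6$. By \eqref{veq}, $\tilde v$ is bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly to a solution of $-\Delta w=w^q$ with $0\le w\le w(0)=1$. By the theorem of Gidas and Spruck \cite{GS}, no such solution exists in $\R^3$ for $1<q<5$.
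\end{proof}

\subsection{The stress tensor}
Let $u$ satisfy \eqref{app}. Multiplying by $u$ gives the local Nehari identity
\begin{equation}\label{neh}
|\nabla u|^2+Wu^2-|u|^p=\tfrac12\Delta(u^2)+gu.
\end{equation}
Let $T=\cL\,\Id-\nabla u\otimes\nabla u$, and let $\Xi$ be a bounded Lipschitz vector field. Testing with $\Xi\cdot\nabla u\in H^1$ gives
\[
\int T:\nabla\Xi+\frac12\int u^2\,\Xi\cdot\nabla W=-\int g\,\Xi\cdot\nabla u.
\]
Symmetrising the Coulomb term and setting $F=|g||\nabla u|+\mu|\nabla\rho|$, we find
\begin{equation}\label{poh}
\Big|\int T:\nabla\Xi+\frac14\iint\big(\Xi(x)-\Xi(x')\big)\cdot\nabla G(x-x')\,\kappa(x)\kappa(x')\Big|\le C\int|\Xi|F.
\end{equation}

The charge seen from $x$ at scale $\ell$ is measured by
\[
\beta_\ell(x)=\int\frac{\ell\,\kappa(x')}{(\ell+|x-x'|)^2}\,dx'.
\]
Comparing kernels, we have
\begin{equation}\label{beta}
\begin{gathered}
\sum_{k\in\mathbb Z}\beta_{2^k}\le C\phi,\qquad\beta_{\ell/2}\le2\beta_\ell,\qquad\beta_\ell(x)\le\Big(1+\frac{|x-y|}\ell\Big)^2\beta_\ell(y),\\
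\int_{B_r(x)}\kappa\le\Big(1+\frac r\ell\Big)^2\ell\beta_\ell(x).
\end{gathered}
\end{equation}
Splitting into dyadic annuli, we also have, for $r<\ell$,
\begin{equation}\label{beta2}
\beta_r(x)\le C\beta_\ell(x)+C\sup_{r\le r'\le\ell}\frac1{r'}\int_{B_{r'}(x)}\kappa.
\end{equation}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $G_\ell(z)=\chi(|z|/\ell)G(z)$ and $\phi_\ell=G_\ell\star\kappa$. The stress at scale $\ell$ includes the Coulomb interactions at distance less than $\ell$:
\[
S_\ell=T+\tfrac14\kappa\,\big[(z\otimes\nabla G_\ell)\star\kappa\big]=\Theta_\ell\,\Id-N_\ell,
\]
where
\[
\Theta_\ell=\cL-\tfrac14\kappa\phi_\ell,\qquad N_\ell=\nabla u\otimes\nabla u-\tfrac14\kappa\,\big[(G_\ell\Id+z\otimes\nabla G_\ell)\star\kappa\big].
\]
These matrices are symmetric, and
\begin{equation}\label{bounds}
|S_\ell|+|N_\ell|\le C\mu,\qquad|S_\ell-S_{\ell/2}|\le C\kappa\beta_\ell,\qquad N_\ell\ge-C\kappa(\phi_\ell+\beta_\ell)\Id.
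\end{equation}
Since $z\cdot\nabla G=-G$, we have $\tr N_\ell=|\nabla u|^2-\frac12\kappa\phi_\ell+O(\kappa\beta_\ell)$. Using $p\ge3$ and $\kappa\phi_\ell\le Wu^2$, we deduce
\begin{align}
6\Theta_\ell-\tr N_\ell&\ge2\big(|\nabla u|^2+Wu^2-|u|^p\big)-C\kappa\beta_\ell,\label{six}\\
m\Theta_\ell-\tr N_\ell&\ge m\cL-|\nabla u|^2-C\kappa\beta_\ell,\qquad m=1,2.\label{target}
\end{align}

\section{A Pohozaev inequality for approximate solutions}\label{S3}

\noindent Let $J=\lfloor\log_2M\rfloor$. For $R>0$ define
\[
\omega_R(y)=1+\int\frac{\kappa(x)}{R+|x-y|}\,dx+J\beta_R(y),\qquad\text{so that}\quad1\le\omega_R\le CJM^\gamma.
\]
Set $a_1=(1-2s)/4$ and $a_2=1-s$. Both numbers exceed $-1/2$. This section is devoted to the following result.

\begin{proposition}[\textbf{Pohozaev inequality in $m$ directions}]\label{main}
Let $u$ be an $\alpha$-approximate solution with $0<\alpha<1/4$. Fix $m\in\{1,2\}$, $\eta>0$ and $\alpha_1<\alpha_2<\alpha$, and let $U\subset\R^3$ be a sequence of Borel sets. Suppose that, for all $y\in U$ and $R\in[M^{\alpha_1},M^{\alpha_2}]$,
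\begin{enumerate}[label=(\alph*)]
\item $R\ge M^\eta\omega_R(y)^{a_m}$;
\item $\rho$ is constant, or $R(1+R)\le M^{-\eta}(1+|y|)$.
\end{enumerate}
Then $R$ can be chosen in this interval so that
\[
\int\big(m\cL-|\nabla u|^2\big)\pi_U\le o(M),
\]
where $\pi_U$ is the convolution of $\one_U$ with the centred Gaussian density of covariance $R^2\Id$.
\end{proposition}

\subsection{The random blow-up}
The interval contains at least $cJ$ powers of two. By \eqref{beta}, one of them, which we call $R$, satisfies
\begin{equation}\label{chooseR}
\int\frac{\beta_R}{W}\,\mu\le\frac{CM}J.
\end{equation}
Let $X$ be a random point with density $\mu/M$, and let $\mathsf B$ be an independent standard Brownian motion in $\R^3$. For $k\ge0$ set
\[
\ell_k=2^{-k}R,\qquad Y_k=X-\mathsf B_{\ell_k^2},\qquad Z_k=\frac{X-Y_k}{\ell_k},\qquad\cF_k=\sigma(Y_0,\dots,Y_k).
\]
The $Z_k$ are standard Gaussian vectors, and the sequence $(Z_k)$ is independent of $X$. Put
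\[
P_k(x)=e^{-|x-Y_k|^2/(2\ell_k^2)},\qquad\fm_k=\int P_k\mu.
\]
The increments $Y_{i+1}-Y_i$, $i<k$, are independent of $(X,Y_k)$. Hence, given $\cF_k$, the point $X$ has density $P_k\mu/\fm_k$. For a function $f$ which vanishes where $\mu$ does, we write
\[
\av f_k=\frac1{\fm_k}\int P_kf=\E[f/\mu\,|\,\cF_k].
\]
Here and below, functions on $\R^3$ inside expectations are evaluated at $X$. We abbreviate $\bar S_k=\av{S_{\ell_k}}_k$, and define $\bar N_k$ and $\bar\Theta_k$ in the same way.

\emph{From now on, $\PP$ and $\E$ are restricted to the event $\{Y_0\in U\}$.} This event belongs to $\cF_0$, so conditional expectations are unchanged. Our aim is to prove that
\begin{equation}\label{aim}
\E\big[(m\cL-|\nabla u|^2)/\mu\big]\le o(1).
\end{equation}
We say that a property holds \emph{with high probability} if it fails on an event of probability $o(1)$.

We fix the parameters
\[
A=\log J,\qquad\Lambda=A^{10},\qquad K=\lfloor A^{1/2}\rfloor,
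\]
for which $\Lambda^K=J^{o(1)}$ and $e^{A^2}=M^{o(1)}$. Let $Z^*=\max_{k\le J}|Z_k|$ and $\cG=\{Z^*\le A\}$. Then $\cG$ holds with high probability, and $\E(1+Z^*)^4\le CA^4$.

Set $\omega=\omega_R(Y_0)$ and $H=\omega/W(X)$. We have $\omega\le(1+|Z_0|)^2\omega_R(X)$, and the same inequality holds with $\omega$ and $\omega_R(X)$ interchanged. Therefore \eqref{chooseR} gives
\begin{equation}\label{Hb}
\E H\le C,\qquad\E\big[H(1+Z^*)^2\big]\le CA^4.
\end{equation}
By (b) and \ref{r2}, $R|\nabla\rho(X)|\le C(1+|Z_0|)M^{-\eta}$. Together with \eqref{app}, this gives
\begin{equation}\label{Fb}
R\,\E\big[e^{C|Z_k|}F/\mu\big]\le C'M^{-c}
\end{equation}
for any fixed $C$, uniformly in $k$.

The blow-up is stopped at $k_*$, the largest $k$ with $\ell_k^2\ge\Lambda/\omega$. This index is $\cF_0$-measurable, and we write $\ell_*=\ell_{k_*}$. By (a), $M^\eta\le R\sqrt\omega\le M$. Hence $k_*\le J$ and $A\ell_*\le R$ for $M$ large.

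\subsection{Invariance along the range of the stress}
Let $\mathcal C$ be the class of functions $\Phi\in C^2(\R^3)$ with $|\Phi|,|\nabla\Phi|,|\nabla^2\Phi|\le e^{2|z|}$, and let $\cD\Phi=\nabla\Phi-z\Phi$. Writing $Z=(x-Y_k)/\ell_k$, we have
\[
\ell_k\nabla_x\big(P_k\Phi(Z)\big)=P_k\,\cD\Phi(Z).
\]

\begin{lemma}[\textbf{Decorrelation at most scales}]\label{dec}
Let $\xi_k$ be random variables with $|\xi_k|\le1$ and $\sum_k\E|\xi_{k+1}-\xi_k|\le1$. Then
\[
\frac1J\sum_{k\le J}\E\sup_{\Phi\in\mathcal C}\big|\Cov\big(\xi_k,\cD\Phi(Z_k)\,|\,\cF_k\big)\big|\le\frac{C\log J}{\sqrt J}.
\]
\end{lemma}
\begin{proof}
Let $\bar\xi_k=\E[\xi_k|\cF_k]$. Summing the identity
\[
\E|\bar\xi_{k+1}-\bar\xi_k|^2=\E\bar\xi_{k+1}^2-\E\bar\xi_k^2-2\E\big[\bar\xi_k(\xi_{k+1}-\xi_k)\big],
\]
we get $\sum_k\E|\bar\xi_{k+1}-\bar\xi_k|^2\le3$. Also $\sum_k\E|\xi_{k+1}-\xi_k|^2\le2$.

Let $L=\lceil\log_2J\rceil$. The vector $Z_k'=Z_k-2^{-L}Z_{k+L}=(Y_{k+L}-Y_k)/\ell_k$ is $\cF_{k+L}$-measurable, so
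\[
\Cov\big(\xi_k,\cD\Phi(Z_k')|\cF_k\big)=\E\big[(\xi_k-\xi_{k+L}+\bar\xi_{k+L}-\bar\xi_k)\cD\Phi(Z_k')\,\big|\,\cF_k\big].
\]
Moreover, $|\cD\Phi(Z_k')|$ and $2^L|\cD\Phi(Z_k)-\cD\Phi(Z_k')|$ are bounded by $Ce^{3|Z_k|+3|Z_{k+L}|}$, uniformly in $\Phi$. The $k$-th term of the sum is thus at most
\[
C\big(\|\xi_{k+L}-\xi_k\|_{L^2(\PP)}+\|\bar\xi_{k+L}-\bar\xi_k\|_{L^2(\PP)}+2^{-L}\big).
\]
By the triangle and Cauchy-Schwarz inequalities, these bounds add up to at most $CL\sqrt J$.
\end{proof}

\begin{lemma}[\textbf{Invariance}]\label{inv}
The variables $\varepsilon_k=\sup_{\Phi\in\mathcal C}\big|\bar S_k\,\E[\cD\Phi(Z_k)|\cF_k]\big|$ satisfy
\[
\frac1J\sum_{k\le J}\E\varepsilon_k\le\frac{C\log J}{\sqrt J}.
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell_k$. Apply \eqref{poh} to $\Xi=\ell P_k\Phi(Z)e_i$, and split $G=G_\ell+(G-G_\ell)$. For $|x-x'|\le\ell$, Taylor's formula gives
\[
|\Xi(x)-\Xi(x')-\nabla\Xi(x)(x-x')|\le C\ell^{-1}|x-x'|^2P_k(x)e^{C|Z|}.
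\]
Since $|\nabla G_\ell(z)|\le C|z|^{-2}$, the terms involving $T$ and $G_\ell$ add up to
\[
\int S_\ell:\nabla\Xi+O\Big(\int P_ke^{C|Z|}\kappa\beta_\ell\Big).
\]
The remaining term is $\frac12\int\kappa\,\Xi\cdot(\nabla(G-G_\ell)\star\kappa)$. It is of the size of the same error, because $|\nabla(G-G_\ell)(z)|\le C(\ell+|z|)^{-2}$. Hence
\[
\big|\E\big[(S_\ell/\mu)\cD\Phi(Z_k)\,|\,\cF_k\big]\big|\le C\,\E\big[e^{C|Z_k|}(\kappa\beta_\ell+RF)/\mu\,\big|\,\cF_k\big].
\]
By \eqref{beta} and \eqref{Fb}, the expectations of the right-hand sides have a bounded sum over $k\le J$. By \eqref{beta} and \eqref{bounds}, Lemma \ref{dec} applies to a fixed multiple of each entry of $(S_{\ell_k}/\mu)(X)$. The result follows.
\end{proof}

\subsection{Scales carrying a large charge}
For $1\le n\le K+1$ set
\[
b_k=\beta_{\ell_k}(Y_k),\qquad\lambda_n=\Lambda^n\omega/J,\qquad\tau_n=\min\{k:b_k>\lambda_n\}\wedge k_*.
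\]
The $\tau_n$ form a nondecreasing family of stopping times. Since $b_0\le\omega/J$, \eqref{beta} gives
\begin{equation}\label{light}
\beta_{\ell_k}(X)\le CA^2\lambda_n\qquad\text{on }\cG,\text{ for }k\le\tau_n.
\end{equation}
The errors in \eqref{six} and \eqref{target} are controlled by
\[
\delta_k=\big|\av{|\nabla u|^2+Wu^2-|u|^p}_k\big|+\av{\kappa\beta_{\ell_k}}_k,\qquad\delta^*=\max_{k\le\tau_{K+1}}\delta_k.
\]

\begin{lemma}[\textbf{Smallness of the errors}]\label{err}
It holds that $\E\delta^*=o(1)$.
\end{lemma}
\begin{proof}
Test \eqref{neh} with $P_k$, and use $\ell_k^{-2}\le\omega/\Lambda$, $u^2/\mu\le1/W$ and \eqref{light}. On $\{k\le\tau_{K+1}\}$ this gives $\delta_k\le C\,\E[V|\cF_k]$, where
\[
V=\frac{H(1+Z^*)^2}\Lambda+\frac{|gu|}\mu(X)+\one_{\cG^c}+\frac{A^2\Lambda^{K+1}H}J.
\]
By \eqref{Hb} and \eqref{app}, $\E V=o(1)$. Doob's maximal inequality shows that $\delta^*\to0$ in probability. Since $\delta^*\le C$, the lemma follows.
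\end{proof}

Where the charge concentrates, it has small projections on the axes. We can then dilate it in every direction with a small vector field, and the whole averaged stress vanishes. The test functions used below are of a kind familiar from the study of Lipschitz functions on null sets \cite{ACP}.

\begin{lemma}[\textbf{Vanishing of the stress}]\label{heavy}
There is $n\le K$ such that $\tau=\tau_n$ satisfies
\[
\E\big[|\bar S_\tau|;\ \tau<k_*\big]=o(1).
\]
\end{lemma}
\begin{proof}
The events $\{\tau_n<k_*=\tau_{n+1}\}$ are disjoint, and $\sum_k\beta_{\ell_k}\le CW$. So we can choose $n\le K$ such that $\tau=\tau_n$ and $\tau'=\tau_{n+1}$ satisfy
\begin{equation}\label{gap}
\PP(\tau<k_*=\tau')+\E\sum_{\tau\le k<\tau'}\frac{\beta_{\ell_k}}W\le\frac CK=o(1).
\end{equation}
Write $\ell=\ell_\tau$, $P=P_\tau$ and $B=B_{(A+1)\ell}(Y_\tau)$, and fix $i,j\in\{1,2,3\}$.

\smallskip\noindent\textbf{Step 1: The test function.} Let $O\subset\R$ be the union of the intervals $(t,t')$ such that
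\[
\int_{B\cap\{t<x_j<t'\}}\kappa>A^{-3}\lambda_{n+1}(t'-t).
\]
The covering lemma for intervals gives $|O|\le2A^3\lambda_{n+1}^{-1}\int_B\kappa$. On $\cG$ we have $\int_B\kappa\le CA^4\ell\lambda_n$ by \eqref{beta} and \eqref{light}, so that $|O|\le A^{-2}\ell$. Define $f(t)=|O\cap(-\infty,t)|$ if $|O|\le A^{-2}\ell$, and $f=0$ otherwise. Then $f$ is $\cF_\tau$-measurable and $1$-Lipschitz, and $|f|\le A^{-2}\ell$.

On $\cG\cap\{\tau'<k_*\}$ we have $\beta_{\ell_{\tau'}}(X)\ge(1+A)^{-2}\lambda_{n+1}$, while $\beta_\ell(X)\le CA^{-8}\lambda_{n+1}$. Hence $\tau<\tau'$, and by \eqref{beta2} there is $r\in[\ell_{\tau'},\ell]$ with $\int_{B_r(X)}\kappa\ge cA^{-2}\lambda_{n+1}r$. As $B_r(X)\subset B$, it follows that $(X_j-r,X_j+r)\subset O$. Therefore
\begin{equation}\label{affine}
f'=1\quad\text{on }(X_j-\ell_{\tau'},X_j+\ell_{\tau'}),\qquad\text{on the event }\cG\cap\{\tau'<k_*\}.
\end{equation}

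\smallskip\noindent\textbf{Step 2: Conclusion.} Apply \eqref{poh} to $\Xi=P(x)f(x_j)e_i$, and use
\[
(Pf)(x)-(Pf)(x')=\tfrac12\big(P(x)+P(x')\big)\big(f(x_j)-f(x_j')\big)+\tfrac12\big(P(x)-P(x')\big)\big(f(x_j)+f(x_j')\big).
\]
If $P(x)\ge P(x')$, then $P(x)-P(x')\le CP(x)(1+|Z|)|x-x'|/\ell$. By symmetry, the second term therefore contributes $O(A^{-2}\int P(1+|Z|)\mu)$ to the double integral. The term containing $f\nabla P$ obeys the same bound. What remains is $\int P\tilde S$, where
\[
\tilde S(x)=T_{ij}(x)f'(x_j)+\frac14\kappa(x)\int\big(f(x_j)-f(x_j')\big)\partial_iG(x-x')\kappa(x')\,dx',\qquad|\tilde S|\le C\mu.
\]
Thus
\[
\E|\av{\tilde S}_\tau|\le CA^{-2}\E(1+Z^*)+CR\,\E[F/\mu]=o(1).
\]
On $\cG\cap\{\tau'<k_*\}$, \eqref{affine} shows that the kernels defining $\tilde S(X)$ and $(S_\ell)_{ij}(X)$ agree for $|z|\le\ell_{\tau'}/2$. Elsewhere both are bounded by $C\min(|z|,\ell)|z|^{-2}$. Hence, on this event,
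\[
|\tilde S-(S_\ell)_{ij}|(X)\le C\kappa(X)\sum_{\tau\le k<\tau'}\beta_{\ell_k}(X).
\]
On the rest of $\{\tau<k_*\}$ we bound the difference by $C\mu(X)$. The conclusion follows from \eqref{gap}.
\end{proof}

We keep this stopping time $\tau$ for the rest of the section.

\begin{lemma}[\textbf{The last scale}]\label{bottom}
It holds that $\E[\kappa\phi_{\ell_*}/\mu;\ \tau=k_*]=o(1)$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_*$. By \eqref{light}, on $\cG\cap\{\tau=k_*\}$ the point $X$ lies in the $\cF_0$-measurable set
\[
Q=\{x:|x-Y_0|\le AR,\ \beta_\ell(x)\le b\},\qquad b=CA^2\lambda_K.
\]
Hardy's inequality on a ball gives $\phi_\ell(x)\le C\ell^{-1}\int_{B_\ell(x)}(\ell^2|\nabla u|^2+u^2)$. If $x\in Q$ and $|x-x'|\le\ell$, then $P_0(x)\le CP_0(x')$, because $A\ell\le R$. Moreover, $\int_{Q\cap B_\ell(x')}\kappa\le C\ell b$ for every $x'$. By Fubini's theorem,
\[
\int_QP_0\kappa\phi_\ell\le Cb\int P_0\big(\ell^2|\nabla u|^2+u^2\big).
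\]
The expectation in the statement is therefore at most
\[
\PP(\cG^c)+C\,\E[b\ell^2+b/W]\le o(1)+CA^2\Lambda^KJ^{-1}(\Lambda+\E H)=o(1).\qedhere
\]
\end{proof}

\subsection{The kinetic stress dominates the electrostatic stress}
For a symmetric matrix $N$, let $\Psi(N)$ be the negative part of its smallest eigenvalue. Suppose that $\Psi(\bar N_k)>0$, and let $e$ be a corresponding unit eigenvector. Then $\tr\bar N_k\ge-3\Psi(\bar N_k)$, and \eqref{six} gives
\begin{equation}\label{tension}
\bar S_ke=\varsigma e,\qquad\varsigma=\bar\Theta_k+\Psi(\bar N_k)\ge\tfrac12\Psi(\bar N_k)-C_0\delta_k.
\end{equation}
A negative direction of $\bar N_k$ thus lies in the range of $\bar S_k$. The charge is almost invariant along it, and so creates almost no electrostatic stress in that direction. This is the mechanism of the next lemma. We fix $\epsilon\in(0,1)$.

\begin{lemma}[\textbf{Positivity of $\bar N$}]\label{pos}
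For every stopping time $\theta\le\tau$, it holds that $\E\Psi(\bar N_\theta)\le\epsilon+o(1)$.
\end{lemma}
\begin{proof}
On $\{\tau<k_*\}$ we have $\Psi(\bar N_\tau)\le2|\bar S_\tau|+C\delta^*$, by \eqref{tension}. On $\{\tau=k_*\}$ we use the last inequality in \eqref{bounds}. Lemmas \ref{err}, \ref{heavy} and \ref{bottom} then give $\E\Psi(\bar N_\tau)=o(1)$.

Let $\Psi_\epsilon=(\Psi-\epsilon)_+$. Where $\Psi(\bar N_k)>\epsilon$, choose $e$ as in \eqref{tension} in an $\cF_k$-measurable way, and set
\[
d_k=e\cdot\av{N_{\ell_{k+1}}-N_{\ell_k}}_k\,e.
\]
Elsewhere set $d_k=0$. Since $\Psi_\epsilon(N)\ge-e\cdot Ne-\epsilon$ for every $N$, with equality at $\bar N_k$ when $\Psi(\bar N_k)>\epsilon$, we have
\[
\Psi_\epsilon(\bar N_k)\le\E[\Psi_\epsilon(\bar N_{k+1})|\cF_k]+|d_k|.
\]
By optional stopping, it is enough to prove that $\E\sum_{k<\tau}|d_k|=o(1)$.

Write $\ell=\ell_k$ and $\psi(z)=(z\cdot e)(G_\ell-G_{\ell/2})(z)$. This function is smooth, odd and supported in $\overline{B_\ell}$, and $|\nabla^i\psi|\le C\ell^{-i}$. By the definition of $N_\ell$,
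\[
4\fm_kd_k=\int P_k\kappa\,(\partial_e\psi\star\kappa)=\int\kappa\,\partial_e\Upsilon,\qquad\Upsilon=\psi\star(P_k\kappa).
\]
By \eqref{beta}, $|\nabla^i\Upsilon|\le C\ell^{1-i}b_kP_ke^{|Z|}(1+|Z|)^2$ for $i\le2$. So $\Upsilon=C\ell b_kP_k\Phi(Z)$ for an $\cF_k$-measurable $\Phi\in\mathcal C$, and
\begin{equation}\label{dk}
|d_k|\le Cb_k\big|\E\big[(\kappa/\mu)\,e\cdot\cD\Phi(Z_k)\,|\,\cF_k\big]\big|.
\end{equation}

We first remove from \eqref{dk} the event $\{H>\Lambda\}$, and the indices $k<\tau$ at which $C_0\delta_k>\epsilon/4$. Their total contribution to $\E\sum_{k<\tau}|d_k|$ is at most
\[
C\,\E\Big[\one_{\mathcal B}\sum_k\frac{\beta_{\ell_k}}W\,e^{C|Z_k|}\Big],\qquad\mathcal B=\{H>\Lambda\}\cup\{C_0\delta^*>\epsilon/4\}.
\]
The sum is bounded in $L^2(\PP)$, by \eqref{beta} and the independence of $X$ and $(Z_k)$. Since $\PP(\mathcal B)=o(1)$, this contribution is $o(1)$.

For the remaining part, let $\xi=\omega(\kappa/\mu)(X)\one_{\{H\le\Lambda\}}$, so that $0\le\xi\le C\Lambda$. At the remaining indices, $b_k\le\Lambda^K\omega/J$, and $\varsigma\ge\epsilon/4$ in \eqref{tension}. In particular,
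\[
|e\cdot\E[\cD\Phi(Z_k)|\cF_k]|\le4\varepsilon_k/\epsilon.
\]
What is left of \eqref{dk} is therefore at most
\[
\frac{C\Lambda^K}J\Big(\big|\Cov(\xi,\cD\Phi(Z_k)|\cF_k)\big|+\frac{\Lambda\varepsilon_k}\epsilon\Big).
\]
By Lemmas \ref{dec} and \ref{inv}, the sum over $k\le J$ has expectation at most $C\epsilon^{-1}\Lambda^{K+1}J^{-1/2}\log J=o(1)$.
\end{proof}

\subsection{Rank and dimension}
Let $\varsigma_1\le\varsigma_2\le\varsigma_3$ denote the eigenvalues of $\bar S_k$. From now on, $\theta$ is the smaller of $\tau$ and the first index $k$ at which $\varsigma_m\le\epsilon$. For $k<\theta$, the matrix $\bar S_k$ has $D=4-m$ eigenvalues larger than $\epsilon$. We show that the masses
\[
\nu_k=\int_{B_{\ell_k}(X)}\mu
\]
then decay as for a measure of dimension $D$.

We shall use the following fact. For $\varrho\ge1$ and any $\cF_k$-measurable $t\ge0$,
\begin{equation}\label{small}
\PP\big(|Z_k|\le\varrho,\ \nu_k\le t\,\fm_k\,\big|\,\cF_k\big)\le C\varrho^3t.
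\end{equation}
Indeed, cover $B_{\varrho\ell_k}(Y_k)$ by $C\varrho^3$ balls of radius $\ell_k/2$. Any such ball containing a point $x$ with $\int_{B_{\ell_k}(x)}\mu\le t\fm_k$ has conditional probability at most $t$.

\begin{lemma}[\textbf{Decay of the local energy}]\label{dim}
With high probability, $\nu_\theta\le M^{\eta/2}2^{-D\theta}\nu_0$.
\end{lemma}
\begin{proof}
We may assume $\eta<1$. Fix an integer $L\ge2$ and $\varrho\ge1$. Let $k<\theta$ and $\ell=\ell_k$, and let $\Pi$ be the span of the eigenvectors of $\bar S_k$ for its $D$ largest eigenvalues.

Given $x_0$ with $|x_0-Y_k|\le\varrho\ell$, take a standard cutoff $\zeta$, equal to $1$ on $B_{2^{-L}\ell}(x_0)$ and supported in $B_{2^{1-L}\ell}(x_0)$. For $a\in\Pi$ with $|a|\le\ell/2$,
\[
\zeta(x)-\zeta(x-a)=a\cdot\nabla\int_0^1\zeta(x-ta)\,dt.
\]
The integral has the form $C_{L,\varrho}P_k\Phi(Z)$ with $\Phi\in\mathcal C$. By the definition of $\varepsilon_k$,
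\[
\Big|\int\big(\zeta-\zeta(\cdot-a)\big)\mu\Big|\le C_{L,\varrho}\,\epsilon^{-1}\varepsilon_k\fm_k.
\]
The mean of $\zeta(\cdot-a)$ over these $a$ is at most $C_12^{-DL}\one_{B_\ell(x_0)}$, with $C_1$ absolute. Taking $x_0=X$, we find
\[
\nu_{k+L}\le C_12^{-DL}\nu_k+C_{L,\varrho}\,\epsilon^{-1}\varepsilon_k\fm_k\qquad\text{if }k<\theta\text{ and }|Z_k|\le\varrho.
\]

Let $d=D-\eta/4$, and fix $L$ so that $2C_12^{-DL}\le2^{-dL}$. Call an index $k<\theta$ \emph{bad} if $\nu_{k+L}>2^{-dL}\nu_k$. At a bad index, either $|Z_k|>\varrho$ or $\nu_k\le C_{L,\varrho,\epsilon}\,\varepsilon_k\fm_k$. By \eqref{small} and Lemma \ref{inv}, the expected number of bad indices is at most $J(Ce^{-\varrho}+o(1))$. Since $\varrho$ is arbitrary, it is $o(J)$.

The sequence $\nu_k$ is nonincreasing. Iterating along the multiples of $L$, we obtain $\nu_\theta\le2^{-d\theta+o(J)}\nu_0$ with high probability. As $\theta\le J$, the lemma follows.
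\end{proof}

\subsection{Proof of Proposition \ref{main}}
\begin{proof}
The left-hand side of \eqref{aim} equals $\E\av{m\cL-|\nabla u|^2}_\theta$. The eigenvalues of $\bar N_\theta$ are $\bar\Theta_\theta-\varsigma_i$, so
\[
m\bar\Theta_\theta-\tr\bar N_\theta=\sum_{i\le m}\varsigma_i-\sum_{i>m}(\bar\Theta_\theta-\varsigma_i)\le m\varsigma_m+2\Psi(\bar N_\theta).
\]
We have $\varsigma_m\le\epsilon$ if $\theta<\tau$, and $\varsigma_m\le|\bar S_\tau|$ if $\theta=\tau$. By \eqref{target} and Lemmas \ref{err}, \ref{heavy} and \ref{pos}, the event $\{\theta<k_*\}$ contributes at most $4\epsilon+o(1)$.

Since $m\cL-|\nabla u|^2\le Wu^2$ and $\epsilon$ is arbitrary, it remains to show that
\begin{equation}\label{last}
\E[Wu^2/\mu;\ \theta=k_*]=o(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: A reduction.} On $\cG\cap\{\theta=k_*\}$ we have $\tau=k_*$, and \eqref{light} gives
\[
W(X)\le C\omega_R(X)+C\sum_{k<k_*}\beta_{\ell_k}(X)+\rho\phi_{\ell_*}(X)\le J\omega+\rho\phi_{\ell_*}(X).
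\]
Let $w_k=\omega\av{u^2}_k$. By Lemma \ref{bottom}, the event $\{w_0\le J^{-2}\}$ contributes at most $J^{-1}+o(1)$ to \eqref{last}. So it suffices to prove that
\[
\Sigma=\{\theta=k_*,\ w_0>J^{-2}\}
\]
has probability $o(1)$.

\smallskip\noindent\textbf{Step 2: An upper bound at the first scale.} On $\Sigma$,
\[
\fm_0\le J^2\omega\int P_0u^2\le CJ^2\omega R\,b_0\le CJR\omega^2.
\]
On $\cG$ we have $\nu_0\le e^{(A+1)^2/2}\fm_0$. Hence $\nu_0\le M^{o(1)}R\omega^2$ on $\Sigma\cap\cG$.

\smallskip\noindent\textbf{Step 3: A lower bound at the last scale.} Write $k=k_*$. Since $\av\mu_k=1$, we have $\av{|u|^p}_k\ge(1-\delta_k)/2$. By Lemma \ref{err}, \eqref{Hb} and Markov's inequality, the following hold on $\Sigma$ with high probability:
\[
\av{|u|^p}_k\ge\tfrac13,\qquad\PP(|Z_k|>A\,|\,\cF_k)\le\tfrac1{12},\qquad w_k\le J.
\]
Let $B$ be the ball with centre $Y_k$ and radius $r=A\ell_*$, so that $\omega^{-1/2}\le r\le M^{o(1)}\omega^{-1/2}$. Then
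\[
\int_B|u|^p\ge\frac{\fm_k}4,\qquad\int_B\big(|\nabla u|^2+r^{-2}u^2\big)\le e^{A^2/2}(1+J)\fm_k.
\]
Sobolev's inequality on $B$ gives
\[
\fm_k\le M^{o(1)}r^{3-p/2}\fm_k^{p/2},
\]
that is, $\fm_k\ge M^{-o(1)}\omega^s$. By \eqref{small} with $\varrho=A$ and $t=1/J$, also $\nu_{k_*}\ge M^{-o(1)}\omega^s$ on $\Sigma$ with high probability.

\smallskip\noindent\textbf{Conclusion.} We have $2^{k_*}=M^{o(1)}R\sqrt\omega$. By Steps 2 and 3 and Lemma \ref{dim}, with high probability on $\Sigma$,
\[
\omega^s\le M^{\eta/2+o(1)}(R\sqrt\omega)^{-D}R\omega^2.
\]
Since $2-s-D/2=(D-1)a_m$, this reads $(R\omega^{-a_m})^{D-1}\le M^{\eta/2+o(1)}$, which contradicts (a). Hence $\PP(\Sigma)=o(1)$.
\end{proof}

\section{Proofs of the main results}\label{S4}

\noindent Let $u$ be an $\alpha$-approximate solution with $\alpha>0$. Integrating \eqref{neh}, we find
\[
\int(|\nabla u|^2+Wu^2)=\|u\|_p^p+o(M),\qquad\|u\|_p^p=\frac M2+o(M),\qquad\int\cL=\frac{p-2}{2p}\|u\|_p^p+o(M).
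\]
Moreover, $I(u)\ge\int\cL-\frac14\int Wu^2$. Therefore the inequality
\begin{equation}\label{glob}
\int\big(m\cL-|\nabla u|^2\big)\le o(M)
\end{equation}
implies
\begin{equation}\label{energy}
I(u)\ge c_m\|u\|_p^p-o(M),\qquad c_2=\frac{q-2}{2(q+1)},\qquad c_1=\frac{3q-7}{8(q+1)}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}
By Lemma \ref{reg}, we may replace the sequence by an $\alpha$-approximate solution with $\alpha_q<\alpha<1/4$. Choose $\alpha_q<\alpha_1<\alpha_2<\alpha$. As $\omega_R^{a_2}\le M^{\alpha_q+o(1)}$, Proposition \ref{main} applies with $m=2$, $U=\R^3$ and $\eta$ small. This gives \eqref{glob}, and \eqref{sharp} follows from \eqref{energy}. The case of equality is treated in the Appendix.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
In case (i), testing with $(u_n)_-$ shows that $(u_n)_-$ is bounded in $H^1$. Then $I'(u_n)$ is bounded and $I(u_n)\le I_+(u_n)$, so we are in case (ii). Under \ref{r1}, case (ii) follows from Theorem \ref{T2}.

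Assume \ref{r2}. Take $m=2$ if $q<7/3$, and $m=1$ if $q>7/3$. In both cases $c_m>0$ and $a_m<0$. If the sequence is unbounded, we pass to a subsequence with $M\to\infty$ and replace it, by Lemma \ref{reg}, with an $\alpha$-approximate solution $u$ such that $I(u)\le o(M)$. In view of \eqref{energy}, we reach a contradiction once we prove \eqref{glob}.

Fix a small $c>0$, and let $\eta=c/2$. By averaging, there is $R_0\in[M^{5c},2M^{5c}]$ such that the integral of $\mu$ over the shell $\{||x|-R_0|\le M^{3c}\}$ is $o(M)$. If $U$ is $B_{R_0}$ or its complement, and $R\le M^{2c}$, then $\pi_U-\one_U\to0$ uniformly outside this shell. So we may replace $\pi_U$ by $\one_U$ in the conclusion of Proposition \ref{main}.

For $U=\R^3\setminus B_{R_0}$, the proposition applies with $\alpha_1=c$ and $\alpha_2=2c$.

For $U=B_{R_0}$ we distinguish two cases, passing to a subsequence. If $\int_U\kappa\le M^{1/4}$, then Lemma \ref{pot} gives
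\[
\int_U\big(m\cL-|\nabla u|^2\big)\le\int_UWu^2\le CM^{\gamma+1/4}=o(M).
\]
Otherwise, $\omega_R\ge M^{1/4}/(1+2R_0)\ge M^{1/5}$ on $U$ for all $R\le1$. Since $a_m<0$ and $c$ is small, the proposition applies with $\alpha_1=-2c$ and $\alpha_2=-c$. Adding the estimates for the two regions, we obtain \eqref{glob}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}
Let $I_+^\infty$ be the functional with weight $\rho_\infty$. We use two known facts.

First, $I_+^\infty$ has a positive critical point $w$ whose level $c_\infty>0$ is least among nontrivial critical points. The function $t\mapsto I_+^\infty(t^2w(t\,\cdot))$ attains its maximum at $t=1$ and tends to $-\infty$. See \cite{AP,R1}.

Second, by \cite[Proposition 1.6]{MT}, a bounded Palais-Smale sequence of $I_+$ has a subsequence such that
\[
u_n=v_0+\sum_{j=1}^lv_j(\cdot-y_n^j)+o(1)\ \text{ in }H^1,\qquad I_+(u_n)\to I_+(v_0)+\sum_{j=1}^lI_+^\infty(v_j),
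\]
where $v_0$ is a critical point of $I_+$ and $v_1,\dots,v_l$ are critical points of $I_+^\infty$. Consequently, if the level is less than $c_\infty$ and $u_n$ stays away from zero, then $v_0\ne0$ and $I_+(v_0)$ does not exceed the level.

Since $I_+<I_+^\infty$ on positive functions, the path $t^2w(t\,\cdot)$ shows that the mountain-pass level of $I_+$ lies in $(0,c_\infty)$. A Palais-Smale sequence at this level is bounded by Theorem \ref{T1}, and so yields a nontrivial critical point with energy less than $c_\infty$.

Now take a sequence minimising $I_+$ among nontrivial critical points. It is bounded by Theorem \ref{T1}, and it stays away from zero by the Nehari identity and Sobolev's inequality. The corresponding $v_0$ is a minimiser, and it is positive by the strong maximum principle.
\end{proof}

\appendix
\section{Equality in Theorem \ref{T2}}

\noindent Let $\rho$ be constant, and set $\sigma=2/(q-1)\in(1,2)$. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^q$ in $\R^2$. Its linearisation is invertible on radial functions \cite{K,CGNT}. The Nehari and Pohozaev identities in the plane give
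\begin{equation}\label{Q}
\int Q^2=\frac2p\int Q^p,\qquad\int|\nabla Q|^2=\frac{p-2}p\int Q^p.
\end{equation}
For a large parameter $\omega$, put
\[
\varepsilon=\frac{\rho^2}{2\pi}\omega^{\sigma-2},\qquad\Gamma(y)=\min\{\log|y|,\log\omega\},
\]
and consider the equation
\[
-\Delta w+w-\varepsilon(\Gamma\star w^2)w=|w|^{q-1}w\qquad\text{in }\R^2.
\]
The nonlocal term is $O(\varepsilon\log\omega)=o(1)$ in $C^1$ on bounded sets, as a map from $H^2$ to $L^2$. By the implicit function theorem there are radial solutions $w\to Q$ in $H^2(\R^2)$. Testing with $w_-$, which tends to zero in $H^1$, shows that $w\ge0$. By comparison and elliptic estimates, $w+|\nabla w|\le Ce^{-|y|/2}$ uniformly in $\omega$.

Define $L$ by
\[
\omega=1+\varepsilon\omega\|w\|_2^2\log(8L\sqrt\omega).
\]
Then $\log L\sim c\,\omega^{2-\sigma}$. In particular, $L$ grows faster than any power of $\omega$, and $\log L=o(\omega)$. In cylindrical coordinates $(r,x_3)$, set
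\[
u(x)=\omega^{\sigma/2}\chi(2|y|/\omega)\,w(y),\qquad y=\sqrt\omega\,(r-L,x_3).
\]

Consider a coaxial circle of radius $r'$ and unit line density. At a point at distance $d$ from it, with $|r-L|$, $|r'-L|$ and $d$ at most $\omega$, its potential is
\[
\frac1{4\pi}\int_0^{2\pi}\frac{r'\,d\vartheta}{\sqrt{d^2+4rr'\sin^2(\vartheta/2)}}=\frac1{2\pi}\log\frac{8L}d+O\Big(\frac\omega L\log\frac Ld\Big),
\]
by the standard expansion of the complete elliptic integral. Hence, on the support of $u$,
\[
W=\omega\big(1-\varepsilon\,\Gamma\star w^2\big)+O(\omega^C/L).
\]
The term $r^{-1}\partial_ru$ in the Laplacian is also $O(\omega^C/L)$, and the errors due to the cutoff are $O(e^{-c\omega})$. The support has volume $O(\omega^CL)$. Therefore
\[
\|I'(u)\|_2\le C\omega^CL^{-1/2}\to0\qquad\text{as }\omega\to\infty.
\]

After division by $2\pi L\omega^\sigma$, the integrals of $|\nabla u|^2$, $u^2$, $\kappa\phi$ and $u^p$ converge to $\int|\nabla Q|^2$, $0$, $\int Q^2$ and $\int Q^p$, respectively. Thus $\|u\|_{H^1}\to\infty$, and \eqref{Q} gives
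\[
\frac{I(u)}{\|u\|_p^p}\to\frac{p-2}{2p}+\frac1{2p}-\frac1p=\frac{q-2}{2(q+1)}.
\]
This completes the proof of Theorem \ref{T2}.\qed

\end{document}
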